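\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}

\title[Isometries of stability manifolds of K3 surfaces]
{Isometries of stability manifolds of K3 surfaces via spherical classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
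\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\dB}{\overline{d}_B}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\begin{abstract}
We prove an analogue of Royden's theorem for the space of stability conditions on a projective K3 surface of any Picard rank.
Every isometry of Bridgeland's metric acts on central charges through a symmetry of the set of spherical classes, and the autoequivalences have finite index in the isometry group of the quotient by $\bC$.
The same holds for the metric defined by the masses of spherical objects.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
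\tableofcontents

\section{Introduction}
\subsection{Motivation and Results}
Royden's theorem \cite{Roy} says that every isometry of the Teichm\"uller space of a closed surface of genus at least two is induced by a homeomorphism of the surface.
A space of stability conditions also has a canonical metric, defined by Bridgeland \cite{Bri07} in terms of the extremal phases $\phi^\pm_\sigma$ and the mass $m_\sigma$:
\[
d_B(\sigma,\tau)\coloneqq\sup_{E\neq0}\max\left\{
|\phi^+_\tau(E)-\phi^+_\sigma(E)|,\
|\phi^-_\tau(E)-\phi^-_\sigma(E)|,\
\left|\log\frac{m_\tau(E)}{m_\sigma(E)}\right|\right\}.
\]
Autoequivalences act by isometries, and Kikuta \cite{Kik} proposed to look for analogues, for this action, of the results on isometric actions of mapping class groups.
This article deals with the analogue of Royden's theorem.

Let $X$ be a K3 surface and $\Stab^\dagger(X)$ the distinguished component of its space of stability conditions.
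The role of Teichm\"uller space is played by
\[
M(X)\coloneqq\Stab^\dagger(X)/\bC.
\]
It carries the quotient metric $\dB([\sigma],[\tau])\coloneqq\inf_{\lambda\in\bC}d_B(\sigma,\tau\cdot\lambda)$, and also the metric
\[
d_\mcS([\sigma],[\tau])\coloneqq\frac12\osc_{E\in\mcS}\ \log\frac{m_\tau(E)}{m_\sigma(E)}.
\]
Here $\mcS$ is the set of spherical objects, and $\osc$ means supremum minus infimum.
The metric $d_\mcS$ corresponds to the symmetrized Thurston metric.
The group $\Aut^\dagger(X)$ of autoequivalences of $D^b(X)$ which preserve $\Stab^\dagger(X)$ acts by isometries for both metrics, and so does the derived dual.

\begin{ques}\label{ques:Royden}
Do the autoequivalences and the derived dual account for all isometries of $M(X)$, at least up to finite index?
\end{ques}

For an elliptic curve the answer is negative, since the quotient is then a hyperbolic plane by Woolf \cite{Woo}.
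On a K3 surface, the spherical classes make the metric rigid.
Write $N(X)$ for the algebraic Mukai lattice, $\Delta(X)\subset N(X)$ for the set of classes of square $-2$, and $[Z_x]$ for the central charge of $x\in M(X)$, which is defined up to a scalar.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:main-intro}
Let $X$ and $Y$ be K3 surfaces, and let $f\colon M(X)\to M(Y)$ be an isometry for $\dB$ or for $d_\mcS$.
Then there is an isometry $g\colon N(X)_\bR\to N(Y)_\bR$ of the Mukai pairings, unique up to sign, such that $g(\Delta(X))=\Delta(Y)$ and one of the formulas
\[
[Z_{f(x)}]=[Z_x\circ g^{-1}],\qquad [Z_{f(x)}]=[\overline{Z_x\circ g^{-1}}]
\]
holds for all $x\in M(X)$.
In particular, $f$ is holomorphic or antiholomorphic.
\end{thm}

Thus the metric space $M(X)$ determines the lattice generated by the spherical classes.
Theorem \ref{thm:upstairs} is the corresponding statement for $(\Stab^\dagger(X),d_B)$.
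From Theorem \ref{thm:main-intro} we obtain the answer to Question \ref{ques:Royden}:

\begin{thm}[Theorem \ref{thm:index}, Corollary \ref{cor:exact} and Example \ref{ex:twelve}]\label{thm:group-intro}
Give $M(X)$ either of the metrics $\dB$ and $d_\mcS$.
\begin{enumerate}
\item For every K3 surface $X$, the image of $\Aut^\dagger(X)$ has finite index in $\Isom M(X)$.
\item If $|\det\NS(X)|$ is $1$ or an odd prime, or if $X$ has Picard rank one and degree two, then $\Isom M(X)$ is generated by $\Aut^\dagger(X)$ and the derived dual.
\item The conclusion of \textup{(2)} fails for a very general K3 surface of degree $12$.
\end{enumerate}
\end{thm}

The proofs do not use the simple connectedness of $\Stab^\dagger(X)$ predicted in \cite[Conjecture 1.2]{Bri08}.

\subsection{Relation with other works}
Woolf \cite{Woo} proved that $d_B$ is complete and computed $\dB$ for curves of positive genus.
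He asked whether $\dB$ behaves equally well in other examples; see Remark \ref{rmk:Woolf} for K3 surfaces.
Kikuta \cite{Kik} studied the curvature of $d_B$ and $\dB$, and the translation lengths of pseudo-Anosov functors.
We know of no earlier result on the full isometry group for a variety of dimension at least two.

Reading an isometry off the shape of the unit balls of a Finsler metric is Royden's method.
The isometries of Thurston's metric were found by Walsh \cite{Wal}, and later by Pan \cite{Pan} and Huang--Ohshika--Papadopoulos \cite{HOP} from the faces of the unit balls.
Faces play a similar part here, with spherical classes in place of simple closed curves.

Huybrechts \cite{Huy} studied the variant of $d_B$ in which only spherical objects are tested.
The metric $d_\mcS$ also forgets their phases.
It is the pullback of Hilbert's projective metric under the mass map of Bapat--Deopurkar--Licata \cite{BDL}, and it separates points by a theorem of Kikuta--Koseki--Ouchi \cite{KKO}.
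We use two further ingredients of \cite{KKO}: the description of $|Z(\delta)|$ as a minimal mass, and the recovery of $Z$, up to a scalar and conjugation, from its absolute values on spherical classes.

\subsection{Future directions}
Theorem \ref{thm:index} bounds the index in Theorem \ref{thm:group-intro} (1) in terms of lattices, but does not compute it for every $X$.
For that, one would have to decide which symmetries of $\Delta(X)$ lift to isometries of $M(X)$.
Example \ref{ex:twelve} shows that some of them do so through equivalences which are not $\bC$-linear.
It would also be interesting to classify isometries between open subsets of $M(X)$, since our argument is global.

\begin{NaC}
~
\begin{itemize}
\item K3 surfaces are complex and projective. Equivalences are exact, and they are $\bC$-linear except in Example \ref{ex:twelve}.
\item An isometry of metric spaces is a distance preserving bijection.
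\item For a subset $A$ of a vector space $V$, we write $\bP A$ for the image of $A\setminus\{0\}$ in the space $\bP V$ of lines.
\item For a real vector space $V$, we identify $\Sym^2V^*$ with the space of quadratic forms on $V$. The positive semidefinite forms of rank two form a manifold $\mcG(V)$.
\end{itemize}
\end{NaC}

\section{Metrics on spaces of stability conditions}

\subsection{Stability conditions on K3 surfaces}\label{sec:K3}
In this subsection, we collect the results which we need from the literature.

Let $X$ be a K3 surface of Picard rank $\rho$.
The lattice
\[
N=N(X)\coloneqq\bZ\oplus\NS(X)\oplus\bZ,\qquad
\langle(r,l,s),(r',l',s')\rangle\coloneqq l\cdot l'-rs'-r's,
\]
is even of signature $(2,\rho)$.
Put $V\coloneqq N_\bR$ and $\Delta\coloneqq\Delta(X)$, and note that $\dim V\geq3$.
Let $v(E)\in N$ be the Mukai vector of $E\in D^b(X)$.

Stability conditions $\sigma=(Z_\sigma,\mcP_\sigma)$ are numerical and satisfy the support property.
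We regard $Z_\sigma\in\Hom(N,\bC)$ as a real linear map $V\to\bC$.
If $A_1,\dots,A_k$ are the Harder--Narasimhan factors of $E$, then $\phi^+_\sigma(E)$ and $\phi^-_\sigma(E)$ are their largest and smallest phases, and $m_\sigma(E)=\sum_j|Z_\sigma(A_j)|$.
The metric $d_B$ induces the usual topology \cite[Proposition 8.1]{Bri07}.
For an exact triangle $A\to E\to B$, we have
\begin{equation}\label{eq:Ikeda}
m_\sigma(E)\leq m_\sigma(A)+m_\sigma(B)
\end{equation}
by \cite[Proposition 3.3]{Ike}.

Let $\Omega\subset\Hom(N,\bC)$ be the open set of those $Z$ for which $\Ker Z\subset V$ is negative definite and disjoint from $\Delta$.
Every such $Z$ maps $V$ onto $\bC$.
The set $\Omega$ has two components, which are exchanged by complex conjugation.

\begin{thm}[{\cite[Theorem 1.1]{Bri08}}]\label{thm:cover}
The map $\sigma\mapsto Z_\sigma$ is a Galois covering from $\Stab^\dagger(X)$ onto a component $\Omega^+$ of $\Omega$.
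Its deck transformations are given by the subgroup $\Aut^\dagger_0(X)\subset\Aut^\dagger(X)$ acting trivially on $H^*(X,\bZ)$.
\end{thm}

Hence $M=M(X)$ is a connected complex manifold with a covering map
\[
p\colon M\to\Omega^+/\bC^*,\qquad x\mapsto[Z_x].
\]
We identify the tangent space at $[\sigma]$ with $\Hom(N,\bC)/\bC Z_\sigma$.
A surjection $Z\colon V\to\bC$ is determined up to $\Orth(2)$ by the quadratic form $|Z|^2$.
Therefore
\begin{equation}\label{eq:Gram}
\Omega^+/\bC^*\to\mcG(V)/\bR_{>0},\qquad [Z]\mapsto[\,|Z|^2\,],
\end{equation}
is an open embedding.

\begin{thm}\label{thm:objects}
Let $\sigma\in\Stab^\dagger(X)$.
\begin{enumerate}
\item Every $\sigma$-stable object $E$ satisfies $v(E)^2\geq-2$.
\item Every primitive $v\in N$ with $v^2\geq-2$ is the class of a $\sigma$-semistable object. If $v\in\Delta$, this object can be chosen spherical.
\end{enumerate}
\end{thm}

Here (1) follows from Serre duality.
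For $v$-generic $\sigma$, part (2) is \cite[Theorem 2.15]{BM}, and the object is then stable.
The general case follows because $\sigma$ lies in the closure of a chamber for $v$ and semistability is a closed condition.

\begin{thm}[{\cite[Corollary 3.5 and Theorem 3.1]{KKO}}]\label{thm:KKO}
For $\sigma\in\Stab^\dagger(X)$ and $\delta\in\Delta$, we have
\[
|Z_\sigma(\delta)|=\min\{m_\sigma(E):E\in\mcS,\ v(E)=\delta\}.
\]
If $\sigma,\tau\in\Stab^\dagger(X)$ have proportional masses on $\mcS$, then $[\sigma]=[\tau]$.
\end{thm}

In particular, $d_\mcS$ is a metric. It satisfies $d_\mcS\leq\dB$.

Finally, the derived dual sends $(Z,\mcP)$ to the stability condition with central charge $E\mapsto\overline{Z(E^\vee)}$ and slicing $\phi\mapsto\mcP(-\phi)^\vee$.
This operation preserves the stability of skyscraper sheaves, so it preserves $\Stab^\dagger(X)$ by \cite[Sections 10 and 11]{Bri08}.
It is an antiholomorphic isometry for all three metrics.

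\subsection{Spherical classes in projective space}
We put
\[
\mcC_0\coloneqq\bP\{v\in V:v^2\geq0\},\qquad
\mcQ\coloneqq\bP\{v\in V:v^2=0\},\qquad
\mcC\coloneqq\mcC_0\cup\bP\Delta.
\]
For $Z\in\Omega$ and $W\in\Hom(N,\bC)$, the ratio $W/Z$ is a well-defined continuous function on $\mcC$.

\begin{lem}\label{lem:roots}
The following statements hold.
\begin{enumerate}
\item The set $\mcC$ is compact. Every accumulation point of $\bP\Delta$ lies in $\mcQ$, so the points of $\bP\Delta$ are isolated in $\mcC$.
\item The set $\Delta$ spans $V$, and the closure of $\bP\Delta$ contains $\mcQ$.
\item A subset of $\bP\Delta$ whose closure contains $\mcQ$ is Zariski dense in $\bP V$.
\item The values of $W/Z$ on $\mcC$ lie in the closed convex hull of its values on $\bP\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a norm on $V$. A sequence of distinct $\delta_k\in\Delta$ satisfies $\|\delta_k\|\to\infty$, so $(\delta_k/\|\delta_k\|)^2\to0$.

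(2) The classes $(1,l,l^2/2+1)$ of line bundles span $V$.
Since $\mcQ$ has the rational point $[0:0:1]$, its rational points are dense.
Let $e\in N$ be non-zero with $e^2=0$.
Choose $\delta\in\Delta$ with $\langle\delta,e\rangle\neq0$ and $a\in N\cap e^\perp$ with $a^2\neq0$.
The Eichler transvections give spherical classes
\[
\delta+k\bigl(\langle\delta,e\rangle a-\langle\delta,a\rangle e\bigr)-\tfrac12k^2a^2\langle\delta,e\rangle e\qquad(k\in\bZ),
\]
which converge to $[e]$ in $\bP V$.

(3) The Mukai form is non-degenerate and indefinite in at least three variables, so it divides every homogeneous polynomial vanishing on $\mcQ$.
If a homogeneous polynomial vanishes on the given subset, it is therefore divisible by the Mukai form.
The quotient vanishes on the subset again, because $\delta^2\neq0$.
By induction on the degree, the polynomial is zero.

(4) Put $K\coloneqq\Ker Z$ and $P\coloneqq K^\perp$.
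A point of $\mcC_0$ is represented by $a+b$, where $0\neq a\in P$ and $b$ lies in the ball $\{b\in K:-b^2\leq a^2\}$.
The value $(W(a)+W(b))/Z(a)$ is affine in $b$.
It is thus a convex combination of values on $\mcQ$, and we apply (2).
\end{proof}

\subsection{The metrics to first order}
From now on, $d$ is one of the two metrics on $M$.
Put $\kappa\coloneqq1/\pi$ if $d=\dB$, and $\kappa\coloneqq0$ if $d=d_\mcS$.
We define
\begin{align*}
F_Z(W)&\coloneqq\max\left\{\osc_{\mcC}\Re\frac WZ,\ \kappa\osc_{\mcC}\Im\frac WZ\right\},\\
\widetilde F_Z(W)&\coloneqq\max\left\{\max_{\mcC}\left|\Re\frac WZ\right|,\ \frac1\pi\max_{\mcC}\left|\Im\frac WZ\right|\right\}.
\end{align*}
If $\Re(W/Z)$ is a constant $c$ on $\mcC$, then the quadratic form $\Re((W-cZ)\overline Z)$ vanishes.
As $\Re Z$ and $\Im Z$ are linearly independent, this forces $W\in\bC Z$.
So $F$ is a norm on each tangent space of $M$, and $\widetilde F$ is a norm on each tangent space of $\Stab^\dagger(X)$.
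Both are locally Lipschitz in $(Z,W)$, since $\mcC$ is compact.

\begin{prop}\label{prop:first}
Every point of $\Stab^\dagger(X)$ has a neighborhood such that, uniformly for $\sigma,\tau$ in it and $W\coloneqq Z_\tau-Z_\sigma$, we have
\[
d_B(\sigma,\tau)=\widetilde F_{Z_\sigma}(W)+O(\|W\|^2),\qquad
d([\sigma],[\tau])=\tfrac12F_{Z_\sigma}(W)+O(\|W\|^2).
\]
\end{prop}
\begin{proof}
We may assume that $d_B(\sigma,\tau)<1/8$ and that $|W/Z_\sigma|<1/10$ on $\mcC$.
On $\mcC$, we put
\[
\ell\coloneqq\log(Z_\tau/Z_\sigma)=W/Z_\sigma+O(\|W\|^2).
\]
Let $a^+,a^-$ be the maximum and minimum of $\Im\ell/\pi$, and $b^+,b^-$ those of $\Re\ell$.

We first treat the phases.
Let $E$ be $\sigma$-semistable of phase $\phi$, and let $A$ be its first Harder--Narasimhan factor for $\tau$, of $\tau$-phase $\psi$.
All $\tau$-stable factors of $E$ lie in $\mcP_\sigma((\phi-1/4,\phi+1/4))$.
Hence $A$ is a subobject of $E$ in the heart $\mcP_\sigma((\phi-1/2,\phi+1/2])$, and $Z_\sigma(A)$ has phase at most $\phi$.
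A $\tau$-stable factor $A'$ of $A$ has its class in $\mcC$, and $Z_\sigma(A')$ has phase
\[
\psi-\Im\ell(v(A'))/\pi\geq\psi-a^+.
\]
Summing over these factors gives $\psi\leq\phi+a^+$.
Together with the dual argument, this shows that
\begin{equation}\label{eq:slices}
\mcP_\sigma(\phi)\subset\mcP_\tau([\phi+a^-,\phi+a^+]).
\end{equation}
So every non-zero object satisfies $\phi^+_\tau\leq\phi^+_\sigma+a^+$ and $\phi^-_\tau\geq\phi^-_\sigma+a^-$.
Exchanging $\sigma$ and $\tau$, we find that all differences $\phi^\pm_\tau(E)-\phi^\pm_\sigma(E)$ lie in $[a^-,a^+]$.

Conversely, if $E$ is $\sigma$-semistable of phase $\phi$ with class in $\mcC$, then
\[
\phi^-_\tau(E)\leq\phi+\Im\ell(v(E))/\pi\leq\phi^+_\tau(E).
\]
Such classes are dense in $\mcC$ by Theorem \ref{thm:objects}.
Thus the phase differences have supremum $a^+$ and infimum $a^-$.

We now treat the masses.
Since $a^+-a^-=O(\|W\|)$, the inclusion (\ref{eq:slices}) gives
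\begin{equation}\label{eq:semistable-mass}
\log m_\tau(E)=\log|Z_\tau(E)|+O(\|W\|^2)
\end{equation}
uniformly for $\sigma$-semistable $E$.
Apply this to the $\sigma$-stable factors of an arbitrary $E\neq0$ and use (\ref{eq:Ikeda}).
We obtain the second inequality in
\[
b^--O(\|W\|^2)\leq\log\frac{m_\tau(E)}{m_\sigma(E)}\leq b^++O(\|W\|^2),
\]
and the first one follows by symmetry.
For each $\delta\in\Delta$, Theorem \ref{thm:objects} and (\ref{eq:semistable-mass}) provide $E\in\mcS$ for which the middle term is $\Re(W(\delta)/Z_\sigma(\delta))+O(\|W\|^2)$.
By Lemma \ref{lem:roots} (4), the middle term therefore has supremum $b^+$ and infimum $b^-$ up to $O(\|W\|^2)$, whether $E$ ranges over all objects or only over $\mcS$.

This proves the formulas for $d_B$ and $d_\mcS$.
Replacing $\tau$ by $\tau\cdot\lambda$ adds one constant to all phase differences and another to all logarithmic mass ratios, and the two constants are arbitrary.
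The formula for $\dB$ follows.
\end{proof}

\subsection{Regularity of isometries}
We use the following form of the Myers--Steenrod theorem, in which the norms need not be smooth or strictly convex.

\begin{thm}[{\cite[Theorems A and B]{MT}}]\label{thm:MT}
A distance preserving bijection between smooth manifolds with locally H\"older continuous Finsler metrics is a $C^1$-diffeomorphism, and its differential preserves the norms.
\end{thm}

When a second K3 surface $Y$ is present, we mark the objects attached to it with a prime, as in $M'$, $V'$ and $\Delta'$.

\begin{prop}\label{prop:C1}
An isometry $f\colon(M,d)\to(M',d')$ is a $C^1$-diffeomorphism with $f^*F'=F$.
The same holds for $d_B$ and $\widetilde F$ on the spaces $\Stab^\dagger$.
\end{prop}
\begin{proof}
We first check that $f$ is a homeomorphism for the manifold topologies.
This needs an argument only for $d_\mcS$.

Suppose that $d_\mcS([\sigma],[\tau])\leq\eta$.
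By Theorem \ref{thm:KKO}, after rescaling $\tau$ we have $e^{-\eta}\leq|Z_\tau/Z_\sigma|\leq e^\eta$ on $\Delta$.
By Lemma \ref{lem:roots}, a quadratic form is determined by its values on a fixed finite subset of $\Delta$.
In view of (\ref{eq:Gram}), the map $p$ is continuous for $d_\mcS$, and so is $p'$.
Hence $p'\circ f$ is continuous for the manifold topology of $M$.

Each point of $M$ thus has a path-connected neighborhood $O$ which $p'\circ f$ maps into a compact evenly covered ball.
The countably many sheets over this ball are compact, hence closed for $d_\mcS$.
Their preimages partition $O$ into relatively closed sets.
By Sierpi\'nski's theorem, a compact interval has no non-trivial partition into countably many closed sets.
So $f(O)$ lies in one sheet, and $f$ is continuous.
The same applies to $f^{-1}$.

By Proposition \ref{prop:first}, the $d$-length of a continuous path equals its length for the Finsler distance of $F/2$, and likewise for $d_B$ and $\widetilde F$.
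Therefore $f$ preserves the Finsler distances, and Theorem \ref{thm:MT} applies.
\end{proof}

\section{Linearity of isometries}

\subsection{Overview}
This section is devoted to the following theorem:

\begin{thm}[Theorem \ref{thm:main-intro}]\label{thm:main}
Let $f\colon(M,d)\to(M',d')$ be an isometry.
There is an isometry $g\colon V\to V'$ with $g(\Delta)=\Delta'$, unique up to sign, such that $f$ covers $[Z]\mapsto[Z\circ g^{-1}]$ or $[Z]\mapsto[\overline{Z\circ g^{-1}}]$.
\end{thm}

The proof has three steps.
\begin{enumerate}
\item In a generic direction, the norm $F$ is computed by two spherical classes. Hence $f$ matches certain logarithmic one-forms on $M'$ with forms of the same kind on $M$. See Sections \ref{sec:maxima} and \ref{sec:forms}.
\item For a fixed $\delta\in\Delta'$, this applies to $d\log|Z(\epsilon)/Z(\delta)|$ for a Zariski dense set of $\epsilon\in\Delta'$. See Section \ref{sec:adjacent}.
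\item The functions $|Z(\epsilon)/Z(\delta)|^2$ span a finite dimensional space. This forces $f$ to act linearly on the quadratic forms $|Z|^2$, and then on central charges. See Section \ref{sec:charges}.
\end{enumerate}

\subsection{Maxima at spherical classes}\label{sec:maxima}
The key lemma says that the continuous part $\mcC_0$ of $\mcC$ plays no role in a generic direction.

\begin{lem}\label{lem:key}
Consider the pairs $(Z,W)\in\Omega\times\Hom(N,\bC)$ for which $\Re(W/Z)$ attains its maximum on $\mcC$ at a single point, and this point lies in $\bP\Delta$.
They form an open set, on which the maximum point is locally constant.
For each fixed $Z$, the set of such $W$ is dense.
\end{lem}
\begin{proof}
The first assertion follows from Lemma \ref{lem:roots} (1).

Fix $Z$ and a non-empty open set $O\subset\Hom(N,\bC)$.
Suppose first that, for some $W\in O$, the maximum of $\Re(W/Z)$ on $\mcC$ exceeds its maximum on $\mcC_0$.
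Then only finitely many points come close to the maximum, and they all lie in $\bP\Delta$.
Distinct points $[\delta]$ give distinct linear functionals $W\mapsto\Re(W(\delta)/Z(\delta))$.
So a small perturbation of $W$ has the required property.

It remains to rule out that the two maxima agree for all $W\in O$.
Put
\[
K\coloneqq\Ker Z,\qquad P\coloneqq K^\perp,\qquad G\coloneqq|Z|^2.
\]
We have $\Re(W/Z)=H/G$, where $H=\Re W\,\Re Z+\Im W\,\Im Z$.
The map $W\mapsto H$ is a linear surjection onto the space $I_K$ of quadratic forms vanishing on $K$.
Write $\mu(H)\coloneqq\max_{\mcC_0}H/G$.
By assumption, there is a non-empty open set $O_1\subset I_K$ with
\begin{equation}\label{eq:assume}
H(\delta)\leq\mu(H)G(\delta)\qquad(H\in O_1,\ \delta\in\Delta).
\end{equation}

Choose $H\in O_1$ whose radical does not contain $K$, and put $R\coloneqq\mu(H)G-H$.
Then $R\in I_K$, and the radical of $R$ does not contain $K$ either.
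In particular, $R$ is not semidefinite.
The form $R$ is non-negative on $\mcC_0$ and vanishes at some point $[a+b]\in\mcC_0$, where $0\neq a\in P$ and $b\in K$.
Since $[a]$ is an interior point of $\mcC_0$, the equality $R(a)=0$ would make $R$ positive semidefinite.
Thus $R(a)>0$, and so $b\neq0$.
As $R(b)=0$, the function $s\mapsto R(a+sb)$ is affine, and hence
\begin{equation}\label{eq:negative}
R(a+sb)=(1-s)R(a)<0\qquad(s>1).
\end{equation}
It follows that $[a+sb]\notin\mcC_0$ for $s>1$, that is, $(a+b)^2=0$.

By Lemma \ref{lem:roots} (2), there are spherical classes $\delta_k=a_k+b_k\in P\oplus K$ whose rays converge to the ray of $a+b$.
For large $k$, choose $h_k\in\Orth(P)\times\Orth(K)$ with
\[
h_k\to1,\qquad h_ka_k\in\bR_{>0}\,a,\qquad h_kb_k\in\bR_{>0}\,b.
\]
Since $\delta_k^2<0$, the vector $h_k\delta_k$ is a multiple of $a+s_kb$ with $s_k>1$.
The forms
\[
H_k\coloneqq\mu(H)G-R\circ h_k
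\]
lie in $I_K$ and converge to $H$.
We have $\mu(H_k)=\mu(H)$, because $h_k$ preserves $\mcC_0$.
But $H_k(\delta_k)>\mu(H)G(\delta_k)$ by (\ref{eq:negative}).
This contradicts (\ref{eq:assume}).
\end{proof}

\begin{rmk}\label{rmk:Woolf}
Applying Lemma \ref{lem:key} to $\pm W$ and $\pm iW$, we see that $F$ is linear on some non-empty open subset of each tangent space.
So $\dB$ is not Riemannian near any point of $M$, in contrast to the examples in \cite{Woo}.
\end{rmk}

\subsection{Matching one-forms}\label{sec:forms}
For $\alpha\in\Delta$, let $\omega_\alpha\coloneqq d\log Z(\alpha)$.
This is a holomorphic one-form on $\Omega$, with $\omega_\alpha(W)=W(\alpha)/Z(\alpha)$.
Differences of such forms descend to $M$.

\begin{dfn}\label{def:forms}
A \textit{spherical form} on $M$ is one of the real analytic one-forms
\[
\Re(\omega_\alpha-\omega_\beta),\qquad\frac1\pi\Im(\omega_\alpha-\omega_\beta)
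\qquad(\alpha,\beta\in\Delta,\ \alpha\neq\pm\beta).
\]
We say that they are of \textit{mass type} and of \textit{phase type} respectively.
A spherical form $\xi$ is \textit{active} at $(x,w)\in TM$ if $F=\xi$ on a neighborhood of $(x,w)$ in $TM$.
\end{dfn}

Let $\Theta\subset M$ be the set of points at which a form of mass type and a form of phase type give the same covector.
Such a coincidence is an equation
\[
\omega_\alpha-\omega_\beta=\frac1{\pi i}(\omega_\gamma-\omega_\delta).
\]
It is holomorphic, and it does not hold identically, as the residues along $\{Z(\alpha)=0\}$ show.
So $\Theta$ is a countable union of submanifolds of real codimension at least two.

\begin{lem}\label{lem:active}
Let $x\in M\setminus\Theta$.
The vectors $w\in T_xM$ at which some spherical form is active form a dense open set.
If $D$ is any dense subset of it, the forms active at the vectors in $D$ span $T^*_xM$.
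\end{lem}
\begin{proof}
Apply Lemma \ref{lem:key} to $\pm W$ and $\pm iW$.
For $w$ in a dense open set, the functions $\osc\Re(W/Z)$ and $\frac1\pi\osc\Im(W/Z)$ agree near $(x,w)$ with spherical forms $\xi_1$ and $\xi_2$, of mass type and phase type.
If $\kappa=0$, then $\xi_1$ is active.
Otherwise, since $x\notin\Theta$, we can perturb $w$ so that $\xi_1(w)\neq\xi_2(w)$.
Then the larger one is active.

An active form satisfies $|\xi|\leq F$.
Suppose that the forms active at the vectors in $D$ all vanish on $w_0$.
For $w\in D$, with active form $\xi$, we get
\[
F(w)=\xi(w-w_0)\leq F(w-w_0).
\]
Letting $w\to w_0$ gives $w_0=0$.
\end{proof}

\begin{prop}\label{prop:forms}
Let $f\colon M\to M'$ be an isometry.
\begin{enumerate}
\item The map $f$ is real analytic on a dense connected open set $U\subset M$.
\item If a spherical form $\xi'$ on $M'$ is active somewhere, then $f^*\xi'$ is a spherical form on $M$.
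\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop:C1}, the differential $df\colon TM\to TM'$ is a homeomorphism preserving the norms.
Let $x\notin\Theta\cup f^{-1}(\Theta')$.
For $w$ in a dense open subset of $T_xM$, Lemma \ref{lem:active} gives a form $\xi$ active at $(x,w)$ and a form $\xi'$ active at $(f(x),df(w))$.
The functions $f^*\xi'$ and $\xi$ agree near $(x,w)$ and are linear on the fibers.
Hence
\begin{equation}\label{eq:match}
f^*\xi'=\xi\quad\text{on a neighborhood of $x$}.
\end{equation}

(1) By Lemma \ref{lem:active}, finitely many of these $\xi'$ form a basis of $T^*_{f(x)}M'$.
Their local primitives are real analytic coordinates near $f(x)$, and by (\ref{eq:match}) they pull back to real analytic functions.
So $f$ is real analytic near $x$.
Let $U$ be the largest open set on which $f$ is real analytic.
Its complement is closed and lies in a countable union of $C^1$-submanifolds of codimension at least two.
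Therefore $U$ is dense and connected.

(2) Being active is an open condition, so the given $\xi'$ is active at $(f(x),df(w))$ for some $(x,w)$ as above.
The identity (\ref{eq:match}) extends to $U$ by analyticity, and then to $M$ by continuity.
\end{proof}

\subsection{Adjacent spherical classes}\label{sec:adjacent}
In this subsection, we construct many active forms.
Fix $\delta\in\Delta$.

\begin{dfn}
A class $\epsilon\in\Delta$ is \textit{adjacent} to $\delta$ if $\langle\delta,\epsilon\rangle>2$ and no spherical class has the form $x\delta+y\epsilon$ with $x,y\in\bR$ and $xy<0$.
\end{dfn}

\begin{lem}\label{lem:dense}
The classes adjacent to $\delta$ are Zariski dense in $\bP V$.
\end{lem}
\begin{proof}
Let $s_\delta(v)\coloneqq v+\langle v,\delta\rangle\delta$ be the reflection in $\delta$.
Suppose that $\eta\in\Delta$ satisfies $|\langle\delta,\eta\rangle|>2$.
The plane $L\coloneqq\bR\delta+\bR\eta$ has signature $(1,1)$.
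Consider the branch of the hyperbola $\{v\in L:v^2=-2\}$ through $-\delta$.
The spherical classes on it form a closed discrete set, which contains $-\delta$ and one of $\pm\eta$.
This set is preserved by $-s_\delta$, which fixes $-\delta$ and reverses the branch.
So $-\delta$ has two neighbors in it.
They are adjacent to $\delta$, and $-s_\delta$ exchanges them.

Now take $[e]\in\mcQ$ such that $\langle\delta,e\rangle\neq0$ and the plane $L_\infty\coloneqq\bR\delta+\bR e$ is not defined over $\bQ$.
Such points are dense in $\mcQ$, since the second condition removes only countably many further points.
Choose $\eta_k\in\Delta$ with $[\eta_k]\to[e]$.
Then $|\langle\delta,\eta_k\rangle|\to\infty$, and the rational planes $L_k\coloneqq\bR\delta+\bR\eta_k$ converge to $L_\infty$.
Passing to a subsequence, we may assume that they are pairwise distinct.

The adjacent classes in the planes $L_k$ then accumulate at a point of $\mcQ\cap\bP L_\infty$, by Lemma \ref{lem:roots} (1).
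This intersection consists of $[e]$ and $[s_\delta e]$.
By the symmetry $-s_\delta$, they accumulate at both points.
Hence the closure of the set of adjacent classes contains $\mcQ$, and we apply Lemma \ref{lem:roots} (3).
\end{proof}

\begin{lem}\label{lem:adjacent}
Let $\epsilon$ be adjacent to $\delta$.
There are $Z\in\Omega^+$ and $W\in\Hom(N,\bC)$ such that
\[
\frac{W(\epsilon)}{Z(\epsilon)}=1,\qquad\frac{W(\delta)}{Z(\delta)}=-1,\qquad
\left|\frac WZ\right|<1\ \text{ on }\ \mcC\setminus\{[\delta],[\epsilon]\}.
\]
In particular, $\Re(\omega_\epsilon-\omega_\delta)$ is active somewhere.
\end{lem}
\begin{proof}
Put $L\coloneqq\bR\delta+\bR\epsilon$, so that $L^\perp$ has signature $(1,\rho-1)$.
Avoiding countably many proper subspaces, we find $u\in L^\perp$ with $u^2>0$ and $N\cap u^\perp\subset L$.
We have an orthogonal decomposition $V=L\oplus\bR u\oplus L_-$, where $L_-$ is negative definite.
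Write
\[
v=x\delta+y\epsilon+zu+v_-\qquad(v_-\in L_-).
\]

We claim that $z=0$ implies $xy>0$ on the compact set $\mcC\setminus\{[\delta],[\epsilon]\}$.
A spherical class with $z=0$ lies in $L$, so for it the claim follows from adjacency.
If $v^2\geq0$ and $z=0$, then $x\delta+y\epsilon$ is non-zero, and its square
\[
-2x^2+2\langle\delta,\epsilon\rangle xy-2y^2
\]
is non-negative.
This again gives $xy>0$.

By compactness, for a sufficiently small $t>0$ we have
\begin{equation}\label{eq:small-t}
4t^2xy+z^2>0\quad\text{on }\ \mcC\setminus\{[\delta],[\epsilon]\}.
\end{equation}
Put
\[
Z(v)\coloneqq t(x+y)+iz,\qquad W(v)\coloneqq t(y-x).
\]
The left hand side of (\ref{eq:small-t}) is $|Z|^2-|W|^2$, and $Z(\delta)=Z(\epsilon)=t$.
So $Z$ vanishes on no spherical class, and $W/Z$ has the stated properties.
The kernel $\bR(\delta-\epsilon)\oplus L_-$ of $Z$ is negative definite.
Hence $Z\in\Omega$, and we get $Z\in\Omega^+$ after replacing $u$ by $-u$ if necessary.

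The function $\Re(W/Z)$ has its only maximum at $[\epsilon]$ and its only minimum at $[\delta]$.
Its oscillation is $2$, while $\kappa\osc\Im(W/Z)\leq2/\pi$.
Therefore $\Re(\omega_\epsilon-\omega_\delta)$ is active at $W$, at any point of $M$ over $[Z]$.
\end{proof}

\subsection{Matching central charges}\label{sec:charges}
We need two more lemmas.
Let $O\subset M$ be a small open ball.
For a spherical form $\xi$, choose a positive function $e_\xi$ on $O$ with $d\log e_\xi=2\xi$.
Up to a positive constant, it is
\begin{equation}\label{eq:exi}
\left|\frac{Z(\alpha)}{Z(\beta)}\right|^2
\qquad\text{or}\qquad
\exp\left(\frac2\pi\arg\frac{Z(\alpha)}{Z(\beta)}\right),
\end{equation}
according to the type of $\xi$.
In the first case, we call $[\beta]$ the \textit{denominator} of $\xi$.

\begin{lem}\label{lem:finite}
Let $\Xi$ be a set of spherical forms such that the functions $e_\xi$, $\xi\in\Xi$, span a finite dimensional space.
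Then only finitely many members of $\Xi$ are of phase type, and the others have only finitely many denominators.
\end{lem}
\begin{proof}
Choose finitely many $e_{\xi_j}$ spanning this space, and let $J\subset\bP\Delta$ be the finite set of classes which occur in them.
We regard all functions as functions of $Z$ on an open subset of $\Hom(N,\bC)$.
Each $e_{\xi_j}$ continues real analytically along every path avoiding the hyperplanes $\{Z(\gamma)=0\}$, $[\gamma]\in J$.

Let $\xi\in\Xi$ be given by $\alpha$ and $\beta$, and write $e_\xi=\sum_jc_je_{\xi_j}$.
Suppose that $[\beta]\notin J$.
Continue this identity along a path which ends near a general point of $\{Z(\beta)=0\}$.
The right hand side is bounded and single valued near that point.
The left hand side is unbounded there if $\xi$ is of mass type.
If $\xi$ is of phase type, it is multiplied by $e^{\pm4}$ along a small loop around the hyperplane.
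Both are impossible, so $[\beta]\in J$.
For $\xi$ of phase type, the same argument also gives $[\alpha]\in J$.
\end{proof}

The second lemma is a standard fact on linear preservers.

\begin{lem}\label{lem:preserver}
Assume that $\dim V=\dim V'\geq3$.
Let $T\colon\Sym^2V^*\to\Sym^2V'^*$ be a linear map which sends a non-empty open subset of $\mcG(V)$ onto an open subset of $\mcG(V')$.
Then $T(G)=G\circ h$ for a linear isomorphism $h\colon V'\to V$.
\end{lem}
\begin{proof}
A non-empty open subset of $\mcG(V)$ is Zariski dense in the variety of complex quadratic forms of rank at most two, and this variety spans the space of all forms.
So $T$ is bijective, and its complexification identifies these varieties for $V$ and $V'$.
In dimension at least three, their singular loci consist of the forms of rank at most one.
Hence $T$ identifies the two Veronese varieties.
The resulting isomorphism $\bP V^*_\bC\to\bP V'^*_\bC$ is defined over $\bR$, so it is induced by a real linear isomorphism $h\colon V'\to V$.
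For a linear form $l$, we thus have $T(l^2)=c(l)\,(l\circ h)^2$, where $c$ is a regular function on $\bP V^*_\bC$.
So $c$ is constant.
It is positive by the assumption on $T$, and we absorb it into $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:C1}, we have $\dim V=\dim V'$.
Let $U$ be as in Proposition \ref{prop:forms}, and take a small open ball $O\subset U$.
For $x\in M$, we write $Z$ and $Z'$ for representatives of $[Z_x]$ and $[Z_{f(x)}]$.

We first show that $f$ acts linearly on quadratic forms.
Fix $\delta\in\Delta'$.
For each $\epsilon\in\Delta'$ adjacent to $\delta$, the form
\[
\xi_\epsilon\coloneqq f^*\Re(\omega_\epsilon-\omega_\delta)
\]
is spherical, by Lemma \ref{lem:adjacent} and Proposition \ref{prop:forms}.
Distinct $\epsilon$ give distinct forms, and we may take $e_{\xi_\epsilon}=|Z'(\epsilon)/Z'(\delta)|^2$.
This function depends linearly on $\epsilon\otimes\epsilon\in\Sym^2V'$, so Lemma \ref{lem:finite} applies.
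If a Zariski dense subset of $\bP V'$ is divided into finitely many parts, one of them is Zariski dense.
By Lemma \ref{lem:dense}, we obtain a Zariski dense set of $\epsilon$ for which $\xi_\epsilon$ is of mass type with a fixed denominator $[\beta]$.
For these $\epsilon$, there are $\alpha_\epsilon\in\Delta$ and $c_\epsilon>0$ such that
\begin{equation}\label{eq:squares}
\frac{|Z'(\epsilon)|^2}{|Z'(\delta)|^2}=c_\epsilon\frac{|Z(\alpha_\epsilon)|^2}{|Z(\beta)|^2}\qquad\text{on }O.
\end{equation}
Choose $\epsilon_1,\dots,\epsilon_m$ among them so that the $\epsilon_j\otimes\epsilon_j$ form a basis of $\Sym^2V'$.
Define a linear map $T\colon\Sym^2V^*\to\Sym^2V'^*$ by
\[
T(G)(\epsilon_j)\coloneqq c_{\epsilon_j}G(\alpha_{\epsilon_j}).
\]
By (\ref{eq:squares}), the form $|Z'|^2$ is a positive multiple of $T(|Z|^2)$ at each point of $O$.

Next, we pass to central charges.
Since $f$ and the map (\ref{eq:Gram}) are open, Lemma \ref{lem:preserver} gives $T(G)=G\circ h$.
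At each point of $O$, we therefore have
\begin{equation}\label{eq:linear}
[Z']=[Z\circ h]\qquad\text{or}\qquad[Z']=[\overline{Z\circ h}].
\end{equation}
These are closed and mutually exclusive conditions, so one of them holds on all of $O$.
It then holds on $U$ by analyticity, and on $M$ by continuity.

Finally, we put $g\coloneqq h^{-1}$ and study its effect on the Mukai pairing.
We have
\begin{equation}\label{eq:kernels}
\bigcup_{Z\in\Omega^+}(\Ker Z\setminus\{0\})=\{v\in V:v^2<0\}\setminus\bigcup_{\alpha\in\Delta}\bR\alpha.
\end{equation}
Indeed, let $v$ lie in the right hand side.
Among the $Z$ with $Z(v)=0$, those with negative definite kernel form a non-empty open set, and each $\alpha\in\Delta$ cuts out a proper linear subspace.
So some $Z\in\Omega$ vanishes on $v$, and either $Z$ or $\overline Z$ lies in $\Omega^+$.

By (\ref{eq:linear}), we have $\Ker Z'=g(\Ker Z)$.
As $f$, $p$ and $p'$ are surjective, $g$ maps the set (\ref{eq:kernels}) onto the corresponding set in $V'$.
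Taking closures, we see that $g$ identifies the cones $\{v^2\leq0\}$, and hence their boundaries.
So $g$ multiplies the Mukai form by a positive constant, and after rescaling it is an isometry.
By (\ref{eq:kernels}) again, it identifies the lines spanned by spherical classes.
Hence $g(\Delta)=\Delta'$.

The alternative in (\ref{eq:linear}) is determined by whether $f$ is holomorphic.
The map $f$ then determines $h$ up to a scalar, so $g$ is unique up to sign.
\end{proof}

\subsection{Isometries of $\Stab^\dagger(X)$}
The same method applies before taking the quotient by $\bC$.

\begin{thm}\label{thm:upstairs}
Let $f\colon\Stab^\dagger(X)\to\Stab^\dagger(Y)$ be an isometry for $d_B$.
There are $c\in\bC^*$ and an isometry $g\colon V\to V'$ with $g(\Delta)=\Delta'$ such that $f$ covers $Z\mapsto c\,Z\circ g^{-1}$ or $Z\mapsto c\,\overline{Z\circ g^{-1}}$.
\end{thm}
\begin{proof}
Replace $F$ by $\widetilde F$, and take $\pm\Re\omega_\alpha$ and $\pm\frac1\pi\Im\omega_\alpha$ as the spherical forms.
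The two types never give the same covector, so $\Theta$ is now empty.
Lemma \ref{lem:active} and Proposition \ref{prop:forms} hold with the same proofs, and $f$ is real analytic everywhere.

Fix $\delta\in\Delta'$, let $\epsilon$ be adjacent to it, and take $(Z,W)$ as in Lemma \ref{lem:adjacent}.
Then $\Re\omega_\epsilon$ is active at $W+2Z$, and $\frac1\pi\Im\omega_\epsilon$ is active at $i(W+4Z)$.
So both forms pull back to spherical forms.

From now on, write $Z\coloneqq Z_\sigma$ and $Z'\coloneqq Z_{f(\sigma)}$.
On a small ball $O$, the function $|Z'(\epsilon)|^2$ is a constant multiple of $|Z(\alpha)|^{\pm2}$ or of $\exp(\pm\frac2\pi\arg Z(\alpha))$ for some $\alpha\in\Delta$.
By the proof of Lemma \ref{lem:finite}, it is a multiple of $|Z(\alpha)|^2$ for all but finitely many $\epsilon$.
As before, we get $|Z'|^2=T(|Z|^2)=|Z\circ h|^2$ on $O$.
One of the formulas (\ref{eq:linear}) then holds everywhere, and the argument with (\ref{eq:kernels}) shows that $h$ is a multiple of $g^{-1}$ for an isometry $g$ with $g(\Delta)=\Delta'$.
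Composing $f$ with the derived dual if necessary, we may assume that
\[
Z'=e^{i\theta}\,Z\circ h
\]
on $O$, for a real analytic function $\theta\colon O\to\bR$.

It remains to show that $\theta$ is constant.
Take three distinct classes $\epsilon_j$ adjacent to $\delta$, and put $\alpha_j\coloneqq g^{-1}\epsilon_j$.
The forms
\[
\xi_j\coloneqq f^*\left(\tfrac1\pi\Im\omega_{\epsilon_j}\right)=\tfrac1\pi(d\theta+\Im\omega_{\alpha_j})
\]
are spherical, and $\pi(\xi_1-\xi_j)=\Im\omega_{\alpha_1}-\Im\omega_{\alpha_j}$.
The forms $\Re\omega_\alpha$ and $\Im\omega_\alpha$, for $[\alpha]\in\bP\Delta$, are linearly independent over $\bR$, as one sees from residues.
Hence $\pi\xi_1$ is either $\Im\omega_{\alpha_1}$ or $-\Im\omega_{\alpha_j}$.
Since this holds for both $j=2$ and $j=3$, we have $\pi\xi_1=\Im\omega_{\alpha_1}$, that is, $d\theta=0$.
The formula for $f$ extends from $O$ by analyticity.
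\end{proof}

\section{Isometries and autoequivalences}

\subsection{Finiteness of the index}
Let $N_\Delta\subset N$ be the sublattice generated by $\Delta$.
It has finite index by Lemma \ref{lem:roots} (2).
Let $\Orth(\Delta)$ be the group of isometries of $V$ preserving $\Delta$, so that
\[
\Orth(N)\subset\Orth(\Delta)\subset\Orth(N_\Delta).
\]
Let $\Gamma\subset\Orth(N)$ be the subgroup of elements which act as $\pm1$ on $N^\vee/N$.
We recall the following result of Hartmann:

\begin{thm}[{\cite[Proposition 7.9]{Har}}]\label{thm:Hartmann}
Every Hodge isometry of the Mukai lattice $H^*(X,\bZ)$ which preserves the orientation of positive four-planes is induced by an element of $\Aut^\dagger(X)$.
\end{thm}

\begin{thm}\label{thm:index}
The subgroup of $\Isom(M,d)$ generated by $\Aut^\dagger(X)$ and the derived dual has index at most
\[
[\Orth(\Delta):\Gamma]<\infty.
\]
In particular, the image of $\Aut^\dagger(X)$ has finite index in $\Isom(M,d)$.
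Likewise, the image of $\Aut^\dagger(X)\times\bC$ has finite index in $\Isom(\Stab^\dagger(X),d_B)$.
\end{thm}
\begin{proof}
Theorem \ref{thm:main} gives a homomorphism
\[
\Isom(M,d)\to\Orth(\Delta)/\{\pm1\}.
\]
Its kernel consists of deck transformations of $p$.
By Theorem \ref{thm:cover}, the group $\Aut^\dagger_0(X)$ acts transitively on the fibers of $p$, so it induces all of them.

Let $g\in\Gamma$.
One of $\pm g$ acts trivially on $N^\vee/N$.
It therefore extends, by the identity on the transcendental lattice, to a Hodge isometry of $H^*(X,\bZ)$.
If $g$ preserves the orientation of positive planes in $V$, this extension comes from $\Aut^\dagger(X)$ by Theorem \ref{thm:Hartmann}.
The derived dual acts by $(r,l,s)\mapsto(r,-l,s)$, which is an element of $\Gamma$ reversing this orientation.
So the subgroup in question contains the preimage of $\Gamma/\{\pm1\}$, which gives the bound.
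The image of $\Aut^\dagger(X)$ has index two in this subgroup, since the derived dual is an involution normalizing it.

The kernel of the action of $\Orth(N_\Delta)$ on the finite group $N_\Delta^\vee/N_\Delta$ has finite index.
Since $N_\Delta\subset N\subset N^\vee\subset N_\Delta^\vee$, this kernel is contained in $\Gamma$.
Hence $[\Orth(\Delta):\Gamma]$ is finite.

For the last assertion, use Theorem \ref{thm:upstairs} instead of Theorem \ref{thm:main}.
An isometry with $g=\pm1$ covers multiplication by a constant, so it is the composition of an element of $\bC$ and a deck transformation.
\end{proof}

\subsection{Examples}
We first give cases in which the bound of Theorem \ref{thm:index} is one.

\begin{cor}\label{cor:exact}
Assume that $|\det\NS(X)|$ is $1$ or an odd prime, or that $\NS(X)=\bZ H$ with $H^2=2$.
Then $\Isom(M,d)$ is generated by $\Aut^\dagger(X)$ and the derived dual.
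\end{cor}
\begin{proof}
In each case $N^\vee/N$ is trivial or of prime order.
Its discriminant form has no isometries other than $\pm1$, so $\Gamma=\Orth(N)$.
It remains to show that $\Orth(\Delta)$ preserves $N$.

If $\det\NS(X)$ is odd, then $\rho\geq2$.
Let $k$ be the greatest common divisor of the intersection numbers on $\NS(X)$.
Since $k^\rho$ divides the determinant, we have $k=1$.
For line bundles $L_1$ and $L_2$, we have
\[
v(L_1\otimes L_2)-v(L_1)-v(L_2)+v(\mcO_X)=(0,0,L_1\cdot L_2).
\]
Hence $(0,0,1)\in N_\Delta$, and so $N_\Delta=N$.

Suppose that $H^2=2$.
A spherical class $(r,cH,s)$ satisfies $rs=c^2+1$, which forces $r+c+s$ to be even.
The classes of line bundles already generate the sublattice defined by this parity condition, so this sublattice is $N_\Delta$.
The group $N_\Delta^\vee/N_\Delta$ is cyclic of order $8$, generated by $(1/2,H/4,1/2)$.
Thus $N/N_\Delta$ is its only subgroup of order two, and $\Orth(N_\Delta)$ preserves $N$.
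\end{proof}

For instance, Corollary \ref{cor:exact} applies to a very general elliptic K3 surface with a section.
Our last example shows that one cannot avoid passing to finite index in general.

\begin{ex}\label{ex:twelve}
The moduli space of polarized K3 surfaces of degree $12$ is an irreducible variety over $\bQ$.
Let $(X,H)$ be a complex point lying over its generic point, so that $\NS(X)=\bZ H$.
Let $Y$ be the fine moduli space of stable sheaves on $X$ with Mukai vector $v=(2,H,3)$.
It is a K3 surface of Picard rank one and degree $12$, and $Y\not\cong X$ by \cite{HLOY}.

Each of $X$ and $Y$ is a moduli space of sheaves on the other, so they can be defined over the same algebraically closed subfields of $\bC$.
Hence $Y$ also lies over the generic point, and $X$ and $Y$ are conjugate under $\Aut(\bC)$.
This gives an isomorphism of schemes $Y\to X$, which is not $\bC$-linear.
The pullback along it is an exact equivalence preserving skyscraper sheaves and the dimensions of Hom spaces.
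It therefore induces an isometry $M(X)\to M(Y)$, for both metrics, which fixes the class $(0,0,1)$.

The Fourier--Mukai functor of the universal sheaf respects the distinguished components \cite[Proposition 7.5]{Har}.
It induces an isometry $M(Y)\to M(X)$ which sends $(0,0,1)$ to $v$.
The composition is an isometry $f$ of $M(X)$ whose linear part $g$ satisfies $g(0,0,1)=\pm v$.

If $f$ lay in the group generated by $\Aut^\dagger(X)$ and the derived dual, then $g$ would extend to a Hodge isometry of $H^*(X,\bZ)$.
We would obtain Hodge isometries
\[
H^2(X,\bZ)\cong v^\perp/\bZ v\cong H^2(Y,\bZ),
\]
and hence $X\cong Y$ by the Torelli theorem.
So $f$ does not lie in this group.
\end{ex}

\end{document}
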